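\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\dd}{\hat\delta}

\begin{document}

\title{Heavy quark transport at any angle in magnetized holographic plasmas and its monotonic growth with the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finazzo, Critelli, Rougemont and Noronha found numerically that a magnetic field enhances the drag and the momentum diffusion of a heavy quark moving along or across the field in a strongly coupled plasma. We obtain the complete Langevin diffusion tensor in closed form for every direction of motion. For the magnetic brane dual to $\mathcal N=4$ Super-Yang-Mills theory we then prove that every component of the drag force, and the diffusion tensor as a quadratic form, grow with the field at fixed temperature. This holds at every field strength, speed and angle. The optimal lower bound on the growth is set by the shear viscosity $\eta_\parallel$ along the field: drag and diffusion grow at least as fast as $\eta_\parallel^{2/3}$. We prove that $\eta_\parallel$ itself increases strictly, by a total factor $(4/3)^{3/2}$, while $\eta_\parallel/s$ decreases strictly to zero. For Einstein-Maxwell-dilaton models with positive diffusion coefficients, we show that the energy loss always increases with the angle between the velocity and the field. Growth with the field strength, in contrast, fails for some dilaton couplings.
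\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noncentral heavy ion collisions create a strongly coupled quark-gluon plasma together with an intense magnetic field. A heavy quark crossing this medium feels a drag force $F_i$ and random kicks, whose covariance per unit time is the Langevin tensor $\kappa_{ij}$. In holography the force is computed from a trailing string \cite{drag} and the kicks from its fluctuations \cite{kappa,noise,GKMN}.

Finazzo, Critelli, Rougemont and Noronha \cite{FCRN} studied these quantities in the magnetic brane of D'Hoker and Kraus \cite{DK}, which describes a magnetized $\mathcal N=4$ Super-Yang-Mills (SYM) plasma, and in a QCD-like Einstein-Maxwell-dilaton (EMD) model. They evaluated numerically two drag forces and five diffusion coefficients, for motion parallel or perpendicular to the field. They concluded that the field generally enhances them, and does so most in the transverse directions. They also found $\eta_\parallel<\eta_\perp$ for the shear viscosities, extending Ref.~\cite{CFZN}.

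The limit $B\gg T^2$ of the magnetic brane has been treated analytically \cite{LMY,Mamo,ZZ}, and the five diffusion coefficients were examined again numerically in Ref.~\cite{ZZ}. Other magnetized backgrounds are studied in Refs.~\cite{others,GGMPR}. The inequality $\eta_\parallel<\eta_\perp$ follows for general EMD models from the analysis of Demircik \emph{et al.}~\cite{DGGJL}. The drag force at an oblique angle was found by Chernicoff \emph{et al.}~\cite{CFMT} for an axionic anisotropy, and by Mamo \cite{Mamo} for $B\gg T^2$. The general diffusion formulas of Giataganas and Soltanpanahi \cite{GS} apply to motion along a principal axis. To our knowledge, the Langevin tensor at an oblique angle has not been derived, and the growth with $B$ at finite $B/T^2$ has only been observed numerically.

We address both points. The Langevin tensor for an arbitrary velocity is given in Eq.~\eqref{kappa} below. Our main result concerns its dependence on the field.

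\begin{theorem}\label{main}
In the magnetic brane model fix the temperature $T>0$, take two fields $0\le B_1<B_2$, and let
\begin{equation}
\Lambda=\left[\frac{\eta_\parallel(B_2)}{\eta_\parallel(B_1)}\right]^{2/3}.
\end{equation}
Then $1<\Lambda<4/3$. For every velocity with $|\vec v|<1$ and every vector $\vec e$,
\begin{equation}
|F_i(B_2,\vec v)|\ge\Lambda\,|F_i(B_1,\vec v)|,\qquad
e^ie^j\kappa_{ij}(B_2,\vec v)\ge\Lambda\,e^ie^j\kappa_{ij}(B_1,\vec v),
\label{mainineq}
\end{equation}
where the components refer to axes with $\hat z$ along the field. In neither inequality can $\Lambda$ be replaced by a larger number.
\end{theorem}

The growth with $B$ of all seven heavy quark coefficients plotted for this model in Ref.~\cite{FCRN} is a special case. The background is not known in closed form, so the proof works with the differential equations. We first determine the sign of the variation of the metric with $B$. We then show that the derivative of $\kappa_{ij}$ is a positive matrix.

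The paper is arranged as follows.
\begin{itemize}
\item[(i)] Section~\ref{brane} treats the magnetic brane and proves Theorem~\ref{main}.
\item[(ii)] Section~\ref{emd} shows which conclusions extend to general EMD models.
\item[(iii)] Section~\ref{concl} summarizes the results and their limits.
\item[(iv)] Appendix~\ref{string} derives the drag force and the Langevin tensor at any angle. Appendix~\ref{asym} establishes the behavior of the magnetic brane at the horizon and at the boundary.
\end{itemize}

We set $\hbar=c=k_B=1$ and the AdS radius to one. The string tension is $\Ts=\sqrt\lambda/2\pi$, with $\lambda$ the 't Hooft coupling. As in Ref.~\cite{FCRN}, the quark is infinitely heavy and the string couples only to the five-dimensional string frame metric, so the Lorentz force is not included in $F_i$.

\section{The magnetic brane model}\label{brane}

\subsection{The background and its dependence on the field}

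\textit{Action and equations of motion.} The Lagrangian is $(R+12-F_{\mu\nu}F^{\mu\nu})/16\pi G_5$. The field strength is $B\,dx\wedge dy$, and the gauge theory field is $\sqrt3B$ \cite{DK}. We write
\begin{equation}
ds^2=-A\,dt^2+g_x(dx^2+dy^2)+g_z\,dz^2+P\,d\rho^2,
\label{metric}
\end{equation}
with $A/g_z\to1$ and $g_x/g_z\to1$ at the boundary. A dot denotes $d/d\rho$. We define $g_y=g_x$, $h_t=\dot A/A$ and $h_i=\dot g_i/g_i$.

We use the standard harmonic gauge $P\propto Ag_zg_x^2$, in which $\dot h_\mu=-2PR^\mu{}_\mu$ (no sum) for $\mu=t,x,z$. With $m=B^2/3g_x^2$, Einstein's equations are
\begin{gather}
\dot h_t=\dot h_z=4P(2+m),\qquad \dot h_x=8P(1-m),\\
h_th_z+2h_x(h_t+h_z)+h_x^2=12P(2-m).\label{constraint}
\end{gather}
A regular horizon lies at $\rho=-\infty$, where $h_x$ and $h_z$ vanish. A subscript $H$ marks horizon values. We scale $\rho$ so that the constant $h_t-h_z$ equals $2$, and shift it so that the boundary is at $\rho=0$. Put
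\begin{equation}
H=h_x,\qquad L=h_z,\qquad J=L-H,\qquad Q=g_x/g_z .
\end{equation}
The equations become
\begin{equation}
\frac{\dot P}{P}=2+4H+2J,\quad \dot m=-2Hm,\quad \dot H=8P(1-m),\quad \dot J=12Pm,
\label{system}
\end{equation}
and the metric is recovered from
\begin{equation}
A=e^{2\rho}g_z,\qquad \ln Q=\int_\rho^0J\,d\rho',\qquad (A/P)_H=4\pi^2T^2 .
\label{recover}
\end{equation}

At fixed $T$ the regular solutions are labeled by $m_H$. Those with $0\le m_H<1$ are exactly the asymptotically AdS$_5$ ones (Appendix~\ref{asym}). For them $H>0$, $J\ge0$, and $m$ is nonincreasing. The endpoints of the family are AdS$_5$-Schwarzschild and BTZ$\times\mathbb R^2$:
\begin{align}
m_H=0:&\quad P=\frac{e^{2\rho}}{4(1-e^{2\rho})^2},\quad H=L=\frac{e^{2\rho}}{1-e^{2\rho}},\quad g_z=\frac{\pi^2T^2}{\sqrt{1-e^{2\rho}}},\label{ads}\\
m_H=1:&\quad P=\frac{e^{2\rho}}{3(1-e^{2\rho})^2},\quad J=L=\frac{2e^{2\rho}}{1-e^{2\rho}},\quad g_z=\frac{4\pi^2T^2}{3(1-e^{2\rho})}.\label{btz}
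\end{align}
From now on $0<m_H<1$. Statements at $B=0$ follow by continuity.

\begin{lemma}\label{local}
There is a function $\epsilon(\rho)\in[0,1]$ such that
\begin{equation}
\dot J=J(J+2+\epsilon H),\qquad \dot H=2H(L+1)-\tfrac13\epsilon JH .
\label{eps}
\end{equation}
Moreover $|\rho|\ge1/\Sigma$, where $\Sigma=2+2H+\frac32J$.
\end{lemma}

\begin{proof}
Equation~\eqref{system} gives $\ddot J=(2+2J+2H)\dot J$, so $\dot J=J(J+2)+2\int_0^JH\,dJ'$. The slope $dH/dJ=2(1-m)/3m$ increases outward. Thus $H$ is a convex function of $J$ that vanishes at $J=0$, and $0\le2\int_0^JH\,dJ'\le HJ$. This proves the first formula.

The constraint \eqref{constraint} reads $24P-\dot J=6H(L+1)+J(J+2)$. Together with $\dot H=8P-\frac23\dot J$ it gives the second formula. It follows that
\[
\dot\Sigma\le4H^2+4H+\tfrac{29}{6}HJ+\tfrac32J^2+3J\le\Sigma^2 .
\]
Since $\Sigma\to\infty$ at $\rho=0$, integration gives $1/\Sigma\le|\rho|$.
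\end{proof}

\textit{Variation along the family.} Let $\delta=m_H\,\partial/\partial m_H$ at fixed $\rho$ and $T$. Define
\begin{equation}
\xi=\delta\ln P,\qquad \zeta=\delta\ln m,\qquad j=\delta J,\qquad \Delta=\delta\ln Q .
\end{equation}
Appendix~\ref{asym} shows that these derivatives exist and that $\xi,\Delta\to0$ at the boundary. At the horizon $\xi$ is finite, $\zeta=1$, and $\dot\xi$ and $\dot\zeta$ are $O(P)$. Linearizing Eq.~\eqref{system} gives
\begin{equation}
\ddot\xi=8P\,[(4-m)\xi-m\zeta],\qquad \ddot\zeta=16P\,[m\zeta-(1-m)\xi].
\label{lin}
\end{equation}

\begin{lemma}\label{cone}
One has $0<\xi<m\zeta$ for all $\rho<0$ and at the horizon.
\end{lemma}

\begin{proof}
Let $\beta=\xi/m$. We exhibit two regions that the solution cannot enter.

Region I is defined by $\xi\le0$, $\dot\xi\le0$, $\zeta>0$, $\dot\zeta\ge0$. There Eq.~\eqref{lin} gives $\ddot\xi<0$ and $\ddot\zeta>0$, so a solution that enters never leaves. Then $\xi$ becomes negative and keeps decreasing, which contradicts $\xi\to0$.

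Region II is defined by $\beta>0$, $\beta\ge\zeta$, $\dot\beta\ge0$, $\dot\beta\ge\dot\zeta$. The first equation in \eqref{lin} is equivalent to
\[
\ddot\beta=4H\dot\beta+8P[(4-m)\beta-\zeta]+2(\dot H-2H^2)\beta ,
\]
and $\dot H\ge2H^2$ by Lemma~\ref{local}. In region II we therefore have
\[
\ddot\beta>4H\dot\beta+16P\beta,\qquad \ddot\zeta<16P\beta,\qquad \ddot\xi>0 .
\]
Again a solution that enters never leaves. The first inequality shows that $m^2\dot\beta=m\dot\xi+2Hm\xi$ becomes positive and keeps increasing. On the other hand, $\xi$ is positive, convex and tends to zero, so $\dot\xi\le0$. The product $Hm$ is bounded near the boundary, because $m\sqrt P\propto e^\rho/Q$ and $H/\sqrt P\to2$. Hence $\limsup m^2\dot\beta\le0$, a contradiction.

If $\beta_H\le0$ or $\beta_H\ge1$, the same strict inequalities hold at order $P$ near the horizon and place the solution in region I or II. Thus $0<\beta_H<1=\zeta_H$. As long as $0<\beta<\zeta$ we have $\ddot\zeta>0$, so $\zeta\ge1$ and $\dot\zeta\ge0$. A first point with $\beta=0$ would then lie in region I, and a first point with $\beta=\zeta$ would lie in region II.
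\end{proof}

By Lemma~\ref{cone},
\[
\frac{dj}{d\rho}=12Pm(\xi+\zeta)>0,\quad \frac{d}{d\rho}\left(\delta L-\frac j3\right)=8P\xi>0,\quad \frac{d\,\delta H}{d\rho}=8P[(1-m)\xi-m\zeta]<0 .
\]
The three differentiated quantities vanish at the horizon. Since $j$ increases, $\Delta=\int_\rho^0j\,d\rho'\ge|\rho|j$. With Lemma~\ref{local} we obtain
\begin{equation}
0<j\le\Sigma\Delta,\qquad \delta L\ge j/3 .
\label{in1}
\end{equation}
By Eq.~\eqref{recover}, $\delta\ln g_z=\delta\ln A$ equals $\xi_H$ at the horizon, and its radial derivative is $\delta L>0$. The radial derivative of $3\delta\ln g_z-\xi$ is $j-\delta H>0$. Therefore
\begin{equation}
\delta\ln g_z\ge\xi_H,\qquad N\equiv\tfrac12(3\delta\ln g_z-\xi)\ge\xi_H,\qquad \xi_H=\delta\ln g_{z,H}>0 .
\label{in2}
\end{equation}

\textit{Thermodynamics.} Both $g_{z,H}$ and $Q_H$ increase strictly with $m_H$. So do the field $B=\sqrt{3m_H}\,Q_Hg_{z,H}$ and the entropy density $s=Q_Hg_{z,H}^{3/2}/4G_5$.

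As $m_H\to1$ the solution tends to Eq.~\eqref{btz} at each $\rho<0$ (Appendix~\ref{asym}). The integral of $J$ diverges for that solution, so $Q_H\to\infty$ by Fatou's lemma. Hence $m_H\mapsto B/T^2$ is an increasing bijection from $[0,1)$ onto $[0,\infty)$. Each $(T,B)$ has exactly one brane of the form \eqref{metric}, and monotonicity in $m_H$ is equivalent to monotonicity in $B$.

\subsection{Drag force}

Take $\vec v=(v_x,0,v_z)\ne0$. By Appendix~\ref{string}, the force is $F_i=-\Ts g_i(\rho_\star)v_i$, where the worldsheet horizon $\rho_\star$ solves
\begin{equation}
e^{2\rho_\star}=v_z^2+Q(\rho_\star)v_x^2 .
\label{rstar}
\end{equation}
In this subsection and the next, all functions are evaluated at $\rho_\star$. Define
\begin{equation}
u=\frac{g_xv_x^2}{A},\qquad w=\frac{g_zv_z^2}{A}=1-u,\qquad D=2+uJ,\qquad a=\frac{\Delta}{D}>0 .
\end{equation}
Let $\dd$ denote $m_H\,d/dm_H$ at fixed $T$ and $\vec v$, including the displacement of $\rho_\star$. Equation~\eqref{rstar} gives $2\dd\rho_\star=u\,\dd\ln Q=u(\Delta-J\dd\rho_\star)$. Hence
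\begin{equation}
\dd\rho_\star=ua,\qquad \dd\ln Q=2a,\qquad \dd u=2uwa,\qquad \dd J=j+ua\dot J .
\label{shift}
\end{equation}
By Eq.~\eqref{in2},
\begin{equation}
\dd\ln g_z=\delta\ln g_z+uaL\ge\xi_H,\qquad \dd\ln g_x=\dd\ln g_z+2a>\xi_H .
\label{dragmono}
\end{equation}
Thus $|F_i|/g_{z,H}$ is nondecreasing in $B$ for each component.

For motion along the field, $e^{\rho_\star}=v$. The endpoints \eqref{ads} and \eqref{btz} then give the sharp bounds
\begin{equation}
1<\frac{F_z(B)}{F_z(0)}<\frac43\gamma\qquad(B>0,\ \vec v\parallel\vec B),
\end{equation}
where $\gamma=(1-v^2)^{-1/2}$. The known strong field value \cite{LMY} is therefore an upper bound at every field.

\subsection{Langevin diffusion tensor}

Appendix~\ref{string} gives, with no sum over $i$ or $j$,
\begin{equation}
\kappa_{ij}=2\Ts T_\star\left[g_i\delta_{ij}+\frac{(h_i+h_j)\,g_ig_jv_iv_j}{AD}\right],\qquad T_\star=\frac1{4\pi}\sqrt{\frac{AE}{P}} .
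\label{kappa}
\end{equation}
Here $D=h_t-uh_x-wh_z$ as above, and
\begin{equation}
E=h_t^2-uh_x^2-wh_z^2=4(L+1)+u\nu,\qquad \nu=L^2-H^2=J(2H+J).
\end{equation}
Expanding gives $E=2HD+4+4J+uJ^2$, from which
\begin{equation}
uE=2uHD+D^2-4w,\qquad 2HD\le E\le2D(L+1),\qquad \nu D\le JE .
\label{ids}
\end{equation}
Write $\kappa(e)=e^ie^j\kappa_{ij}$. We shall prove that
\begin{equation}
\dd\kappa(e)\ge N\kappa(e)\quad\text{for every fixed }\vec e .
\label{goal}
\end{equation}
Both sides are continuous in $\vec v\neq0$, so we may assume $0<u<1$. The tensor splits into an $xz$ block and the entry $\kappa_{yy}$. We begin with the block.

\textit{Diagonal form.} Write $\vec e=(pv_x,0,qv_z)$ and set
\[
X=\frac{2p-(J+2)q}{D},\qquad Y=\frac{up+wq}{D}.
\]
The inverse relations are $p=(J+2)Y+wX$ and $q=2Y-uX$. Substitution in Eq.~\eqref{kappa} gives
\begin{equation}
\frac{\kappa(e)}{2\Ts T_\star A}=up^2+wq^2+2(uHp+wLq)Y=uwX^2+EY^2 .
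\label{diag}
\end{equation}
In particular, $\kappa_{ij}$ is positive definite.

\textit{The derivative.} At fixed $p$ and $q$,
\[
D\,\dd X=-2Y\dd J-JX\dd u,\qquad D\,\dd Y=X\dd u-uY\dd J .
\]
With $\Omega=\dd\ln(T_\star A)$, Eqs.~\eqref{shift} and \eqref{diag} give
\begin{gather}
\frac{\dd\kappa(e)}{2\Ts T_\star A}=uw\,\mathcal A\,X^2+4uw\,\mathcal C\,XY+\mathcal B\,Y^2,\label{form}\\
\mathcal A=\Omega+2a(w-u)-\frac{4auwJ}{D},\quad
\mathcal B=E\Omega+\dd E-\frac{2uE\,\dd J}{D},\quad
\mathcal C=\frac{aE-\dd J}{D}.\nonumber
\end{gather}
The definitions of $T_\star$ and $E$ yield
\begin{align}
\Omega&=N+ua\left[2+\tfrac12(J-H)\right]+\frac{\dd E}{2E},\label{Omega}\\
\tfrac12\dd E&=D\,\delta L+uHj+ua\,(D\dot L+uH\dot J+w\nu).\label{dE}
\end{align}
Lemma~\ref{local} gives the identity
\begin{equation}
D\dot L+uH\dot J+w\nu=LE-w\nu+\tfrac13\epsilon JH(2D+3uH).
\label{Gamma}
\end{equation}
Both sides are affine in $u$, so it suffices to check it at $u=0$ and $u=1$. Collecting terms, and using $u(J+2)=D-2w$ and the first relation in Eq.~\eqref{ids}, we find
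\begin{align}
\mathcal A={}&N+\frac{D\delta L+uHj}{E}\nonumber\\
&+a\left[\frac{u(H+3J)}2-\frac{uw\nu}{E}+\frac{w(4-2uJ)}{D}+\frac{\epsilon uJH(2D+3uH)}{3E}\right],\\
\mathcal B={}&NE+3(D\delta L+uHj)-\frac{2uEj}{D}\nonumber\\
&+uaE\left[\Sigma+\frac H2-\frac{3w\nu}{E}+\frac{4wJ}{D}+\frac{\epsilon JH(8w-uHD)}{DE}\right],\\
\mathcal C={}&a\left[2+2H+\frac{4wJ-\epsilon uJH}{D}\right]-\frac jD .
\end{align}

\textit{Lower bounds.} We use $\delta L\ge j/3$ and $\nu/E\le J/D$. The $\epsilon$ term in the bracket of $\mathcal B$ is at least $-H/2$, because $uJ\le D$ and $2HD\le E$. Hence $\mathcal A\ge N+\mathcal A'$ and $\mathcal B\ge NE+\mathcal B'$, where
\begin{align}
\mathcal A'&=a\left[\frac{u(H+3J)}{2}+\frac{w(4-3uJ)}{D}\right]+\frac{jD}{3E},\\
\mathcal B'&=uaE\left(\Sigma+\frac{wJ}{D}\right)+\frac{j\,(8w-D^2-uHD)}{D}.
\end{align}
For Eq.~\eqref{goal} it is enough that the form $uw\mathcal A'X^2+4uw\,\mathcal CXY+\mathcal B'Y^2$ be nonnegative. Regard $j$ as a free parameter in the interval $[0,a\Sigma D]$ allowed by Eq.~\eqref{in1}. The form is affine in $j$, so only the two endpoints need to be checked. At each we show that $\mathcal A',\mathcal B'\ge0$ and $\mathcal A'\mathcal B'\ge4uw\,\mathcal C^2$.

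\textit{The endpoint $j=0$.} Since $w/D\le\frac12$ and $uJ\le D$,
\[
\mathcal A'\ge\frac{4aw}{D},\qquad 0<\mathcal C\le a\left(\Sigma+\frac{wJ}{D}\right).
\]
Also $\mathcal C=a(E-u\dot J)/D\le aE/D$. Multiplying the two upper bounds on $\mathcal C$ gives $4uw\,\mathcal C^2\le\mathcal A'\mathcal B'$.

\textit{The endpoint $j=a\Sigma D$.} Since $E\le2D(L+1)\le\frac43D\Sigma$, the last term of $\mathcal A'$ is at least $aD/4$. Also $(4-3uJ)/D=10/D-3$, and $D/4+10/D\ge\sqrt{10}>3$. Therefore
\[
\mathcal A'\ge\tfrac12au(H+3J).
\]
Equation~\eqref{ids} gives $\mathcal B'\ge a\Sigma(uHD+4w)\ge4aw\Sigma$. Finally,
\[
|\mathcal C|=a\left|J\left(\frac{4w}{D}-\frac32\right)-\frac{\epsilon uJH}{D}\right|\le a\left(H+\frac32J\right).
\]
The required inequality follows from
\[
\tfrac12(H+3J)\Sigma\ge H^2+\tfrac{15}{4}HJ+\tfrac94J^2\ge\left(H+\tfrac32J\right)^2 .
\]

\textit{The remaining entry.} For $\kappa_{yy}=2\Ts T_\star g_x$ we have $\dd\ln\kappa_{yy}=\Omega+2wa$. Equations~\eqref{Omega}--\eqref{Gamma} and $\nu/E\le J/2$ give $\Omega\ge N$. This completes the proof of Eq.~\eqref{goal}.

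By Eq.~\eqref{in2}, $\kappa(e)/g_{z,H}$ is therefore nondecreasing in $B$. The same holds for a quark at rest, for which $\kappa_{ij}=2\Ts Tg_{i,H}\delta_{ij}$. For motion along the field, the endpoints \eqref{ads} and \eqref{btz} give the sharp bounds
\begin{equation}
1<\frac{\kappa_{zz}(B)}{\kappa_{zz}(0)}<\frac43\left[\gamma(1+v^2)\right]^{3/2}\qquad(B>0,\ \vec v\parallel\vec B).
\end{equation}
The upper value agrees with the strong field limit computed in Ref.~\cite{ZZ}.

\textit{Dependence on the angle.} At fixed $B>0$ and fixed speed, let $\vec v$ turn from the field direction toward the transverse plane. Since $Q>1$ decreases with $\rho$, Eq.~\eqref{rstar} shows that $\rho_\star$ increases. So does $u=1-v_z^2e^{-2\rho_\star}$. Now $\partial E/\partial u=\nu>0$, and by Eq.~\eqref{Gamma},
\[
\partial_\rho\ln(T_\star g_x)\big|_u=-\frac L2+\frac{D\dot L+uH\dot J}{E}\ge\frac L2-\frac{2\nu}{E}>0 ,
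\]
because $\nu\le L^2$ and $E>4L$. Thus the broadening $\kappa_{yy}$, normal to both $\vec v$ and $\vec B$, increases strictly with the angle.

\subsection{Shear viscosity}

The known horizon formulas \cite{CFZN,FCRN} are $\eta_\perp/s=1/4\pi$ and $\eta_\parallel/s=1/(4\pi Q_H)$. We showed that $Q_H$ increases strictly from $1$ to $\infty$. Hence $\eta_\parallel/s$ decreases strictly from $1/4\pi$ to zero.

This decrease comes from the growth of the entropy. The viscosity itself is
\begin{equation}
\eta_\parallel=\frac{g_{z,H}^{3/2}}{16\pi G_5},
\end{equation}
and $g_{z,H}$ increases strictly from $\pi^2T^2$ to $\frac43\pi^2T^2$, by Eqs.~\eqref{ads}, \eqref{btz} and \eqref{in2}.

It follows that $\Lambda=g_{z,H}(B_2)/g_{z,H}(B_1)$ lies strictly between $1$ and $4/3$. The inequalities \eqref{mainineq} express the monotonicity of $|F_i|/g_{z,H}$ and $\kappa(e)/g_{z,H}$ proved above. As $\vec v\to0$, both $F_z/v_z$ and $\kappa_{zz}$ become proportional to $g_{z,H}$, so the factor $\Lambda$ is optimal. This proves Theorem~\ref{main}.

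\section{Magnetic Einstein-Maxwell-dilaton models}\label{emd}

\subsection{The backgrounds}

Consider the Lagrangian
\[
\frac1{16\pi G_5}\left[R-\tfrac12(\partial\phi)^2-V(\phi)-\tfrac14f(\phi)F_{\mu\nu}F^{\mu\nu}\right]
\]
with any potential $V$ and any coupling $f>0$. Take an asymptotically AdS$_5$ black brane of the form \eqref{metric} with $B\ne0$. In the Einstein frame $R^t{}_t=R^z{}_z$ and $R^x{}_x-R^z{}_z=fB^2/2g_x^2$. In the harmonic gauge we again have $h_t-h_z=2$, and $\dot J=PfB^2/g_x^2>0$. So $J>0$, and $Q$ decreases to $1$ at the boundary, as noted in Ref.~\cite{DGGJL}.

The string sees the metric multiplied by $e^{\sqrt{2/3}\,\phi}$. This leaves $h_t-h_z$, $J$, $Q$ and Eq.~\eqref{rstar} unchanged. We assume that in the string frame
\begin{equation}
h_t+h_x>0\quad\text{for all }\rho .
\label{hyp}
\end{equation}
For $\vec v\perp\vec B$ the longitudinal diffusion coefficient is proportional to $(h_t+h_x)/(h_t-h_x)$. Condition \eqref{hyp} therefore says that this coefficient is positive at all speeds. It implies $h_t>h_z>h_x>-h_t$, so Appendix~\ref{string} applies at every angle.

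\subsection{Drag force and diffusion at any angle}

\begin{theorem}\label{angle}
Assume Eq.~\eqref{hyp}. Fix the background and the speed $0<v<1$, and let $\theta\in[0,\pi/2]$ be the angle between $\vec v$ and $\vec B$.
\begin{itemize}
\item[(a)] The energy loss rate $-\vec F\cdot\vec v$ increases strictly with $\theta$.
\item[(b)] Let $\vec e$ be a unit vector in the $xz$ plane orthogonal to $\vec F$. Then $\kappa(e)<\kappa_{yy}$ for $\theta>0$.
\item[(c)] For $0<\theta<\pi/2$, the matrix $\partial F_i/\partial v_j$ is not symmetric.
\end{itemize}
\end{theorem}

\begin{proof}
All metric functions are in the string frame. Equation~\eqref{rstar} reads $e^{2\rho_\star}=v^2[1+(Q-1)\sin^2\theta]$, so $\rho_\star$ increases strictly with $\theta$. The loss rate is $\Ts A(\rho_\star)$, and $h_t>0$. This proves (a).

For $\vec e\perp\vec F$ the second term in Eq.~\eqref{kappa} drops out. Then $\kappa(e)/\kappa_{yy}=e_x^2+e_z^2/Q$, and $e_z\ne0$ for $\theta>0$. This proves (b).

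Finally, Eq.~\eqref{friction} gives
\[
\frac{\partial F_x}{\partial v_z}-\frac{\partial F_z}{\partial v_x}=\frac{2\Ts J\,g_xg_zv_xv_z}{AD}\neq0. \qedhere
\]
\end{proof}

Comparing $\theta=0$ with $\theta=\pi/2$ in (a), and taking $\theta=\pi/2$ in (b), gives two of the orderings seen numerically in Ref.~\cite{FCRN}. Part (c) shows that the drag is not the velocity gradient of a dissipation function.

\subsection{A model in which the field reduces drag and diffusion}

We first need the magnetic brane to first order in $m_H\simeq B^2/3\pi^4T^4$; the weak field expansion was also studied in Ref.~\cite{BK}. Let $k=e^{2\rho}$. At this order $m=m_H(1-k)$ and $J=-\frac32m_H\ln(1-k)$, so $\ln Q_H=\pi^2m_H/8$. Equation~\eqref{lin} becomes
\[
\partial_k(k\,\partial_k\xi)-\frac{2\xi}{(1-k)^2}=-\frac{m_H}{2(1-k)} .
\]
The homogeneous solution that vanishes at $k=1$ is $\xi_1=-2-\frac{1+k}{1-k}\ln k$. Multiplying by $\xi_1$ and integrating by parts gives
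\[
\xi_H=\frac{m_H}{2}\int_0^1\frac{\xi_1\,dk}{1-k}=\left(1-\frac{\pi^2}{12}\right)m_H .
\]
Therefore
\begin{equation}
\frac{g_{z,H}}{\pi^2T^2}\simeq1+\left(1-\frac{\pi^2}{12}\right)m_H,\qquad
\frac{g_{x,H}}{\pi^2T^2}\simeq1+\left(1+\frac{\pi^2}{24}\right)m_H .
\label{weak}
\end{equation}

Now take $V=-12$ and $f=4e^{b\phi}$, with $\phi=0$ at the boundary. The dilaton equation is $\ddot\phi=\frac b2\dot J$, so $\phi=-\frac b2\ln Q$ exactly. Since $\phi=O(B^2)$, the Einstein frame metric agrees with the magnetic brane through order $B^2$.

The string frame factor is $Q^{-b/\sqrt6}$. It subtracts $b\pi^2m_H/(8\sqrt6)$ from both expressions in Eq.~\eqref{weak}. Both corrections become negative when
\begin{equation}
b>\sqrt6\left(\frac{8}{\pi^2}+\frac13\right)\approx2.80 .
\end{equation}
For such a coupling, a weak field reduces the drag and the diffusion of a slow quark in every direction. Enhancement by the field is therefore not a property of all EMD models.

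\section{Conclusions}\label{concl}

Equation~\eqref{kappa} gives the Langevin tensor of a heavy quark moving in any direction through a magnetized holographic plasma. For the magnetic brane, this tensor and the drag force grow with $B$ at all speeds and angles, at least as fast as $\eta_\parallel^{2/3}$, and this rate is optimal. The numerical trend found in Ref.~\cite{FCRN} for two orientations thus holds for every orientation and every $B/T^2$.

In EMD models the increase of the energy loss with the angle requires only $f>0$ and Eq.~\eqref{hyp}, whereas growth with the field depends on the couplings. We have not proved growth with $B$ for the particular QCD-like potentials of Ref.~\cite{FCRN}, where the evidence remains numerical.

Our results concern the first two moments of the momentum transfer at leading order in the strong coupling expansion. Higher cumulants are known to matter for relativistic quarks at $B=0$ \cite{RSW}. We have not examined their dependence on the field.

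\appendix

\section{Heavy quark transport at an arbitrary angle}\label{string}

Here Eq.~\eqref{metric} is the string frame metric, in any radial gauge with $\rho$ increasing toward the boundary. We assume $h_t>|h_i|$ for all $i$ and $\rho$. This holds for the magnetic brane, where $h_t=L+2$ and $0<H\le L$.

\subsection{Drag force}

We rederive the oblique trailing string of Ref.~\cite{CFMT} in a gauge suited to fluctuations. For $0<|\vec v|<1$, the ratio $\sum_ig_iv_i^2/A$ decreases from $\infty$ at the horizon to $v^2$ at the boundary. Hence
\[
W=A-\sum_ig_iv_i^2
\]
has a single zero $\rho_\star$. At that point define
\begin{equation}
n_i=\frac{g_iv_i^2}{A},\qquad D=h_t-\sum_in_ih_i,\qquad E=h_t^2-\sum_in_ih_i^2 .
\end{equation}
The weights $n_i$ sum to one, so $D,E>0$. Also $\dot W(\rho_\star)=AD$.

Outside $\rho_\star$ we use conformal worldsheet coordinates, with induced metric $\gamma_{ab}=W\eta_{ab}$. The stationary embedding is $t=\tau+t_0(\sigma)$, $x^i=v_i\tau+x_0^i(\sigma)$, $\rho=\rho(\sigma)$. The equations for $x^i$ make $\Pi_i=g_i\partial_\sigma x^i$ constant. The Virasoro constraints give $A\,\partial_\sigma t=\vec\Pi\cdot\vec v$ and
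\begin{equation}
P(\partial_\sigma\rho)^2=\mathcal U\equiv W+\frac{(\vec\Pi\cdot\vec v)^2}{A}-\sum_i\frac{\Pi_i^2}{g_i}.
\end{equation}

In the coordinates $(t,\rho)$ the induced determinant is $-W^2P/\mathcal U$. A regular string crossing $\rho_\star$ therefore needs a double zero of $\mathcal U$ there. The condition $\mathcal U(\rho_\star)=0$ is the equality case of the Cauchy-Schwarz inequality, and forces $\Pi_i=c\,g_{i\star}v_i$ for some constant $c$. Then $\dot{\mathcal U}(\rho_\star)=(1-c^2)\dot W(\rho_\star)$, so $c=\pm1$. Energy flows into the bulk for $c=1$. The force is
\begin{equation}
F_i=-\Ts\Pi_i=-\Ts g_i(\rho_\star)v_i .
\label{force}
\end{equation}
With these values of $\Pi_i$,
\begin{equation}
\mathcal U=2A_\star\left[\cosh\ln\frac{A}{A_\star}-\sum_in_i\cosh\ln\frac{g_i}{g_{i\star}}\right].
\end{equation}
This is positive for $\rho\ne\rho_\star$, because $h_t>|h_i|$. The string thus extends from the boundary to the bulk horizon.

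Near $\rho_\star$ we have $\mathcal U\simeq A_\star E(\rho-\rho_\star)^2$. Hence $W\propto\exp(\sigma\sqrt{AE/P})$ as $\sigma\to-\infty$. Equating the exponent to $4\pi T_\star\sigma$ gives the worldsheet temperature in Eq.~\eqref{kappa}.

\subsection{Langevin tensor}

Displace $x^i$ by $\varphi^i(\tau,\sigma)$, keeping $t$ and $\rho$ fixed. Let $e_{ai}=g_i\partial_ax^i$ on the background, and let $M^a{}_b=\gamma^{ac}e_{ci}\partial_b\varphi^i$. The induced metric changes by $M_{ab}+M_{ba}+\sum_ig_i\partial_a\varphi^i\partial_b\varphi^i$. The second order relative change of the area element is
\[
\tfrac12\gamma^{ab}\left(g_i\delta_{ij}-\gamma^{cd}e_{ci}e_{dj}\right)\partial_a\varphi^i\partial_b\varphi^j+\det M .
\]
Since $e_{\tau i}=g_iv_i$ and $e_{\sigma i}=\Pi_i$, the quadratic action is
\begin{gather}
S_2=-\Ts\int d\tau\,d\sigma\left[\tfrac12K_{ij}\,\eta^{ab}\partial_a\varphi^i\partial_b\varphi^j+Z_{ij}\,\partial_\tau\varphi^i\partial_\sigma\varphi^j\right],\\
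K_{ij}=g_i\delta_{ij}+\frac{g_ig_jv_iv_j-\Pi_i\Pi_j}{W},\qquad Z_{ij}=\frac{\Pi_ig_jv_j-g_iv_i\Pi_j}{W}.
\end{gather}
The antisymmetric matrix $Z$ vanishes for motion along a principal axis, the case treated in Refs.~\cite{GKMN,GS}. As $\sigma\to-\infty$ both matrices approach constants exponentially fast. By l'H\^opital's rule the limits are
\begin{equation}
K^\star_{ij}=g_i\delta_{ij}+\frac{(h_i+h_j)g_ig_jv_iv_j}{AD},\qquad Z^\star_{ij}=\frac{(h_j-h_i)g_ig_jv_iv_j}{AD}.
\end{equation}
The matrix $K^\star$ is positive definite, as Eq.~\eqref{diag} shows. A constant $Z$ does not enter the field equations. Near the worldsheet horizon the three fields are therefore free and massless, and retarded solutions depend only on $\tau+\sigma$.

We now apply the membrane argument of Ref.~\cite{IL}. The perturbed momentum flux is $\pi_i=\Ts(K_{ij}\partial_\sigma\varphi^j+Z_{ji}\partial_\tau\varphi^j)$, and the field equation is
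\[
\partial_\sigma\pi_i=\Ts\,\partial_\tau\left(K_{ij}\partial_\tau\varphi^j-Z_{ij}\partial_\sigma\varphi^j\right).
\]
For a retarded solution of small frequency $\omega$, the displacement is independent of $\sigma$ up to $O(\omega)$. The right side is then $O(\omega^2)$, and at order $\omega$ the flux can be evaluated at the horizon. The force on the quark changes by $-\pi_i=-\Gamma_{ij}\partial_t\varphi^j$, with
\begin{equation}
\Gamma_{ij}=\Ts\left(K^\star_{ij}+Z^\star_{ji}\right)=\Ts\left[g_i\delta_{ij}+\frac{2h_i\,g_ig_jv_iv_j}{AD}\right]=-\frac{\partial F_i}{\partial v_j}.
\label{friction}
\end{equation}
The last equality is an independent check. It follows from Eq.~\eqref{force} and $\partial\rho_\star/\partial v_j=2g_jv_j/AD$. The retarded force correlator is thus $G_R=-i\omega\Gamma+O(\omega^2)$.

For the noise we use the standard prescription \cite{kappa,noise,GKMN}, in which the modes leaving the worldsheet horizon are thermal at the temperature $T_\star$. It depends only on the near-horizon behavior $e^{-i\omega(\tau\pm\sigma)}$, which is common to all three fields. The symmetrized force correlator is then
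\[
G_{\rm sym}=\frac i2\coth\left(\frac{\omega}{2T_\star}\right)\left(G_R-G_R^\dagger\right).
\]
Its limit at zero frequency is
\begin{equation}
\kappa_{ij}=T_\star(\Gamma_{ij}+\Gamma_{ji})=2\Ts T_\star K^\star_{ij},
\end{equation}
which is Eq.~\eqref{kappa}. For $\vec v\parallel\vec B$ and $\vec v\perp\vec B$ it reduces to the five coefficients used in Refs.~\cite{GS,FCRN}.

\section{Horizon and boundary behavior of the magnetic brane}\label{asym}

\textit{Horizon.} Impose $Pe^{-2\rho}\to P_0$, $m\to m_H$ and $H,J\to0$ as $\rho\to-\infty$. Integrating Eq.~\eqref{system} twice from $-\infty$ gives integral equations for $\ln(Pe^{-2\rho}/P_0)$ and $\ln(m/m_H)$ whose integrands carry a factor $e^{2\rho}$. They define a contraction for sufficiently negative $\rho$. The solution is unique and smooth in $e^{2\rho}$, $P_0$ and $m_H$. The constraint \eqref{constraint} holds at the horizon and is preserved by the evolution. Changing $P_0$ only translates $\rho$.

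If $m_H\ge1$, then $m\ge1$ and $H\le0$ throughout. In that case $g_x$ does not grow and there is no AdS$_5$ boundary.

\textit{Approach to the boundary.} If $m_H<1$, then $H>0$ and $m\le m_H$. The function $\Phi=\ln P$ obeys $\ddot\Phi=8P(4-m)\ge24P$, so $\dot\Phi^2\ge48P$. Hence $P$ diverges at a finite $\rho_b$, with
\begin{equation}
\rho_b-\rho\le(12P)^{-1/2}.
\label{blow}
\end{equation}
From $4\dot H\ge(1-m_H)\ddot\Phi$ we get $4H\ge(1-m_H)(\dot\Phi-2)$, and therefore $m\to0$. L'H\^opital's rule then gives $\dot\Phi^2/P\to64$, $H/\dot\Phi\to1/4$ and $J/\dot\Phi\to0$.

Let $r$ be the proper distance from the horizon, and let a prime denote $d/dr$. Since $\Phi'\to8$, the boundary is at $r=\infty$. Put $\psi=P^{-1/2}$, $\bar H=\psi H$, $\bar J=\psi J$ and $\Theta=\psi+2\bar H+\bar J$. Then
\begin{equation}
\psi'=-\Theta\psi,\quad m'=-2\bar Hm,\quad \bar J'=12m-\Theta\bar J,\quad \bar H'=8(1-m)-\Theta\bar H .
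\end{equation}
The limits above say that the solution tends to the fixed point $(\psi,m,\bar J,\bar H)=(0,0,0,2)$, which is AdS$_5$. The linearization there is triangular, with eigenvalues $-4,-4,-4,-8$. The fixed point is thus a sink. The deviations from it, and their derivatives with respect to $m_H$ at fixed $r$, are $O(e^{-3r})$, locally uniformly in $m_H\in[0,1)$.

\textit{Variations.} Choose $P_0$ so that $\rho_b=0$. By these estimates, the integrals
\[
|\rho|=\int_r^\infty\psi\,dr',\qquad \ln Q=\int_r^\infty\bar J\,dr'
\]
can be differentiated under the integral sign. So $P_0$ and the metric functions at fixed $\rho$ and $T$ are continuously differentiable in $m_H$.

Write $\delta_r$ for $m_H\partial/\partial m_H$ at fixed $r$, and let $\chi=\delta_r\ln\psi$. Since $\chi'=-\delta_r\Theta=O(e^{-3r})$, the function $\chi$ has a limit $\chi_\infty$. Holding $\rho$ fixed displaces $r$ by
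\[
r_1=\psi^{-1}\int_r^\infty\psi\chi\,dr'\to\chi_\infty/4 .
\]
Because $\Theta\to4$, we conclude that
\[
\xi=-2(\chi-\Theta r_1)\to0,\qquad \Delta=\int_r^\infty\delta_r\bar J\,dr'-\bar Jr_1\to0 .
\]

\textit{The limit $m_H\to1$.} At fixed $P_0$, the solutions converge to the $m_H=1$ solution at every $\rho$ before its blow-up point. The bound \eqref{blow} is uniform in $m_H$, so the blow-up points converge as well. After translating them to $\rho=0$, we obtain $P_0\to1/3$ and convergence to Eq.~\eqref{btz}.

\end{document}
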